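\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\blacksquare$\medskip}

\title{Global strong solutions for the Korteweg system with quantum pressure up to and beyond the energy-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Korteweg system with quantum pressure in $\R^N$, $N\ge2$, when the capillarity constant is the square of the viscosity constant. In a first part we prove that large initial data generate global strong solutions for $P(\rho)=a\rho^\gamma$ in the whole range $1\le\gamma\le\frac N{N-2}$, whose endpoint is energy-critical. The result persists for logarithmically supercritical pressures, such as $\rho^3\ln^6(2+\rho)$ when $N=3$, and for an interval of supercritical exponents depending on the data. Except in the isothermal case, the bounds are uniform in time and the solution converges to equilibrium. The proof is a De Giorgi iteration on the specific energy. In a second part we treat spherically symmetric data of any size for all $1\le\gamma<1+2(\sqrt{N-1}-1)^{-2}$, that is $\gamma<7+4\sqrt2\approx12.66$ when $N=3$. It relies on a maximum principle which couples the incoming Riemann invariant with the logarithm of the density.
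\end{abstract}

\tableofcontents

\section{Introduction}
Korteweg models describe a compressible fluid whose stress depends on the gradient of the density \cite{DS}. We consider the shallow water viscosity together with the capillary coefficient $\kappa(\rho)=\mu^2/\rho$, where $\mu>0$. The density $\rho>0$ and the velocity $u\in\R^N$ then satisfy
\begin{equation}\label{K}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-2\mu\dv(\rho Du)+\n P(\rho)=\mu^2\dv(\rho\n\n\ln\rho),
\end{cases}
\end{equation}
with $Du=\frac12(\n u+{}^t\n u)$ and $(\rho,u)\to(\br,0)$ at infinity, $\br>0$. In terms of J\"ungel's effective velocity $v=u+\mu\n\ln\rho$ (see \cite{J} and the appendix), this system reads
\begin{equation}\label{E}
\begin{cases}
\p_t\rho+\dv(\rho v)=\mu\D\rho,\\
\p_t(\rho v)+\dv(\rho v\otimes v)+\n P(\rho)=\mu\D(\rho v).
\end{cases}
\end{equation}

\subsection{Motivation and main issue}
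Let $P(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma>1$. The equations (\ref{E}) are invariant under
$$(\rho,v)\longmapsto\big(\lambda^{\frac2{\gamma-1}}\rho,\lambda v\big)(\lambda^2t,\lambda x),$$
and this transformation multiplies the energy by $\lambda^{\frac2{\gamma-1}+2-N}$. The energy is therefore critical at
$$\gamma_c=\frac N{N-2}\qquad(\gamma_c=+\infty\text{ if }N=2).$$
For $\gamma>\gamma_c$ a concentration of the density at small scales costs arbitrarily little energy. Our purpose is to reach $\gamma_c$ in every dimension, and then to cross it.

\subsection{Weak solutions and small initial data}
Global weak solutions of Korteweg and quantum Navier-Stokes systems are studied in \cite{BDL,J,AS,LV}. They may contain vacuum. Global strong solutions close to a constant state were obtained in critical spaces by Danchin and Desjardins \cite{DD}. In one dimension, Charve and Haspot \cite{CH} handle large data by means of Riemann invariants.

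\subsection{Global strong solutions with large initial data}
The main theorem of Haspot \cite{H} states global existence for (\ref{K}) in $\R^N$ when
$$\gamma\ge1\ \ (N=2),\qquad1\le\gamma<\tfrac73\ \ (N=3),\qquad\gamma=1\ \ (N\ge4).$$
Huang, Meng and Zhang \cite[Remark 1.1]{HMZ} pointed out that its proof needs a bound on $\|\rho^{1/p}v\|_{L^p}$ uniform in $p$, which they could not recover. They proved the result on the torus for $N=2,3$ by another argument. The three-dimensional range was then enlarged to
\begin{itemize}
\item $\gamma<\frac83$ in $\R^3$, by Huang, Gu and Lei \cite{HGL};
\item $\gamma<\frac{11}4$ on the torus, by Huang and Meng \cite{HM};
\item $\gamma<3$ in bounded domains, by Li, L\"u and Zhou \cite{LLZ};
\item $\gamma\le3$ on the torus and in $\R^3$, with density bounds uniform in time, by Huang and Zhou \cite{HZ} for the system coupled with a Poisson equation.
\end{itemize}
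Far-field vacuum and other viscosity laws are treated in \cite{GHL} and \cite{GHMZ}. For spherically symmetric flows without capillarity, Chen, Zhang and Zhu \cite{CZZ} obtain $1<\gamma<3$ when $N=3$.

The two works \cite{LLZ,HZ} use the bound $\rho\in L^2_T(L^\infty)$, which is specific to low dimensions and leads to $\gamma\le3$. We know of no global regularity theorem for (\ref{K}) with data of arbitrary size when $N=3$ and $\gamma>3$, or when $N\ge4$ and $\gamma>1$. No result of these papers is used in our proofs.

\section{Main results}
We call $(\rho_0,v_0)$ \emph{admissible} if
\begin{equation}\label{adm}
\rho_0>0,\qquad\rho_0,\ \frac1{\rho_0},\ v_0\in L^\infty(\R^N),\qquad\rho_0-\br,\ v_0\in L^2(\R^N).
\end{equation}

\begin{definition}
A \emph{strong solution} on $[0,T)$ is a solution of (\ref{E}) such that $U=(\rho-\br,\rho v)$ belongs to $C([0,T);L^2)$ and to $C^\infty((0,T);H^k)$ for every $k$, and such that $\rho$, $\frac1\rho$, $v$ are bounded on $[0,T']\times\R^N$ for every $T'<T$.
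\end{definition}

For such a solution $(\rho,v-\mu\n\ln\rho)$ is a smooth solution of (\ref{K}) for $t>0$. Admissible data generate a unique maximal strong solution (Proposition \ref{local}), whose lifespan is denoted by $T^*$.

Apart from $P(\rho)=a\rho$, all our pressures are smooth and positive on $(0,\infty)$ and satisfy
\begin{equation}\label{H}
\gamma_-P(\rho)\le\rho P'(\rho)\le\gamma_+P(\rho)\quad\text{for all }\rho>0,\qquad1<\gamma_-\le\gamma_+.
\end{equation}
For these we write $\bar P=P(\br)$ and set
$$\ve(\rho)=\int_0^\rho\frac{P(s)}{s^2}\,ds,\qquad e=\frac{|v|^2}2+\ve(\rho),\qquad\bar h=\ve(\br)+\frac{\bar P}{\br},\qquad\Pi(\rho)=\rho\ve(\rho)-\bar h\rho+\bar P.$$
The size of the data is measured by
$$E_0=\int_{\R^N}\Big(\frac12\rho_0|v_0|^2+\Pi(\rho_0)\Big)dx,\qquad k_0=\max\big(\|e(0)\|_{L^\infty},\bar h\big),\qquad R_0=\ve^{-1}(k_0).$$

\begin{theorem}\label{T1}
Let $N\ge2$, let $P(\rho)=a\rho^\gamma$ with $a>0$, $1\le\gamma<\infty$, and let $(\rho_0,v_0)$ be admissible. Then $T^*=+\infty$ in each of the following cases.
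\begin{enumerate}
\item[(i)] $\gamma\le\gamma_c$.
\item[(ii)] $N\ge3$, $\gamma_c<\gamma\le\gamma_c+1$ and, for a constant $c_N>0$ depending only on $N$,
\begin{equation}\label{super}
(\gamma-\gamma_c)^N\big(aR_0^{\gamma-\gamma_c}\big)^{\frac{N-2}2}E_0\le c_N\mu^N.
\end{equation}
\end{enumerate}
In both cases, if $\gamma>1$, then
\begin{equation}\label{unif}
\rho,\ \frac1\rho,\ v\in L^\infty((0,\infty)\times\R^N),\qquad\lim_{t\to\infty}\|(\rho-\br,v)(t)\|_{L^\infty}=0.
\end{equation}
\end{theorem}

\begin{remark}
The data of \cite{H} satisfy (\ref{adm}), and the Besov regularity assumed there is not needed. For fixed data, $E_0$ and $R_0$ stay bounded as $\gamma\downarrow\gamma_c$. Hence, for $N\ge3$, \emph{every} admissible datum gives a global solution for all $1\le\gamma<\gamma_c+\delta$, with $\delta>0$ depending on the datum.
\end{remark}

The next theorem crosses the critical growth with a pressure law that is independent of the data.

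\begin{theorem}\label{T2}
Let $N\ge2$ and let $P$ satisfy (\ref{H}). Assume that there is a positive, continuous, nondecreasing function $g$ on $(0,\infty)$ such that
\begin{equation}\label{g}
P(\rho)^{1-\frac2N}\le\rho\,g(\rho)^2
\end{equation}
for $\rho\ge\br/2$, and $\int_1^\infty\frac{d\rho}{\rho g(\rho)}=+\infty$. Then for all admissible data $T^*=+\infty$ and (\ref{unif}) holds.
\end{theorem}

\begin{remark}
For $N\ge3$ the choice $g=\ln(2+\rho)$ allows $P(\rho)=\big(\rho\ln^2(2+\rho)\big)^{\gamma_c}$. The condition on $g$ is in the spirit of Tao's result for the logarithmically supercritical wave equation \cite{Tao}.
\end{remark}

Under spherical symmetry we go past $\gamma_c$ by a fixed amount, for data of any size.

\begin{theorem}\label{T3}
Let $N\ge3$ and $P(\rho)=a\rho^\gamma$ with $a>0$ and
$$1\le\gamma<\gamma_{\rm rad}=1+\frac2{(\sqrt{N-1}-1)^2}.$$
Let $(\rho_0,v_0)$ be admissible, with $\rho_0=\rho_0(|x|)$ and $v_0=V_0(|x|)\frac x{|x|}$. Then $T^*=+\infty$.
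\end{theorem}

\begin{remark}
The origin is included. For $N=3,4,5$ we have $\gamma_{\rm rad}=7+4\sqrt2,\ 3+\sqrt3,\ 3$, whereas $\gamma_c=3,\ 2,\ \frac53$. With $\ell=\frac2{\gamma-1}$, the value $\gamma_{\rm rad}$ is the one at which the exponent $1+\frac{N-1}{(1+\sqrt\ell)^2}$, which occurs in the study of imploding Euler flows \cite{MRRS}, equals the parabolic value $2$. We do not prove that it is optimal. For a fixed power $\gamma>\gamma_c$ and arbitrary data without symmetry, global regularity remains open.
\end{remark}

\begin{remark}
Huang and Zhou \cite{HZ} estimate moments of $e$, and this suggested working with $e$. De Giorgi's method is applied to the density in \cite{H,HMZ}, and to the velocity of an incompressible fluid in \cite{V}. Here we iterate on $e$, with levels spaced according to $g$, and this spacing is what yields the supercritical gain. Invariant regions go back to \cite{CCS}. Regions depending on $x$ were used for nozzle and radial Euler flows in \cite{Ts,HLY}. The new point in Theorem \ref{T3} is the term $\ln\rho$ in (\ref{f0}), which makes the argument work with the exact viscosity of (\ref{E}), at low density and down to the origin.
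\end{remark}

Section \ref{S3} collects some parabolic tools. In Section \ref{S4} we construct local solutions and show that only the growth of $\rho$ can end them. Section \ref{S5} contains the uniform estimates, and Section \ref{S6} the proof of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S7}. The appendix derives (\ref{E}).

\section{Parabolic tools}\label{S3}
Let $S(t)=\exp(\mu t\D)$. For $0<t\le1$, $1\le p\le\infty$ and $s\ge0$ we have
\begin{equation}\label{heat}
\begin{gathered}
\|\n S(t)f\|_{L^p}\le Ct^{-\frac12}\|f\|_{L^p},\qquad\|\n S(t)f\|_{H^{s+\frac12}}\le Ct^{-\frac34}\|f\|_{H^s},\\
\|\n S(t)f\|_{C^{\frac12}}\le Ct^{-\frac34}\|f\|_{L^\infty}.
\end{gathered}
\end{equation}
If $F$ is smooth and $F(0)=0$, then $\|F(U)\|_{H^s}\le C(\|U\|_{L^\infty})\|U\|_{H^s}$ for $s\ge0$ (see \cite[Chapter 2]{BCD}). We also use the Gagliardo-Nirenberg inequality
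\begin{equation}\label{GN}
\int_{\R^N}|w|^{2+\frac4N}dx\le C_N\|w\|_{L^2}^{\frac4N}\|\n w\|_{L^2}^2
\end{equation}
and the following lemma \cite[Chapter II, Lemma 5.6]{LSU}.

\begin{lemma}\label{iter}
Let $M,\beta>0$, $b>1$ and $0\le A_{j+1}\le Mb^jA_j^{1+\beta}$. If $0\le A_0\le M^{-1/\beta}b^{-1/\beta^2}$, then $A_j\to0$.
\end{lemma}

Given a strong solution, we set $q=\ln\rho$ and
$$\cL=\p_t+(v-2\mu\n q)\cdot\n-\mu\D.$$
The mass equation and the chain rule give
\begin{equation}\label{L}
\rho\cL f=\p_t(\rho f)+\dv(\rho vf)-\mu\D(\rho f),\qquad\cL\Phi(f)=\Phi'(f)\cL f-\mu\Phi''(f)|\n f|^2.
\end{equation}
System (\ref{E}) then becomes
\begin{equation}\label{Lqv}
\cL q=-\dv v-\mu|\n q|^2,\qquad\cL v=-P'(\rho)\n q.
\end{equation}

\begin{lemma}\label{MP}
Let $0<t_0<t_1<T^*$ and let $f$ be smooth on $[t_0,t_1]\times\R^N$. Assume that, as $|x|\to\infty$, $f$ tends uniformly to a constant $f_\infty\in[-\infty,\infty)$. Let $b\ge0$ be continuous. If $\cL f\le b(t)$ wherever $\n f=0$, then
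$$\sup_xf(t_1)\le\sup_xf(t_0)+\int_{t_0}^{t_1}b\,dt.$$
The same holds on $\R^N\setminus\{0\}$ if $f\to-\infty$ uniformly as $x\to0$.
\end{lemma}
\begin{pf}
Otherwise, for small $\delta>0$, the function $f-\int_{t_0}^t(b+\delta)$ exceeds $\sup f(t_0)\ge f_\infty$ somewhere. It attains its maximum at a point with $t>t_0$. There $\n f=0$, $\D f\le0$ and $\p_tf\ge b+\delta$, so $\cL f\ge b+\delta$, a contradiction.
\end{pf}

\section{Strong solutions in finite time}\label{S4}
In this section $P$ is smooth and nondecreasing on $(0,\infty)$.

\subsection{Existence of local solutions}
\begin{proposition}\label{local}
Admissible data generate a unique maximal strong solution. If $T^*<+\infty$, then $\|(\rho,\frac1\rho,v)(t)\|_{L^\infty}$ is unbounded as $t\to T^*$.
\end{proposition}
\begin{pf}
Put $m=\rho v$ and $F(U)=\big(m,\frac{m\otimes m}\rho+(P(\rho)-P(\br))I\big)$. The map $F$ is smooth for $\rho>0$ and $F(0)=0$. Strong solutions satisfy
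\begin{equation}\label{Duh}
U(t)=S(t)U_0-\int_0^t\dv S(t-s)F(U(s))\,ds.
\end{equation}
Suppose $M^{-1}\le\rho_0\le M$ and $|m_0|\le M$. These bounds also hold for $S(t)U_0$. Consider the closed set of $U\in C([0,\tau];L^2)$ such that $(2M)^{-1}\le\rho\le2M$ and $|m|\le2M$. On this range $F$ is bounded and Lipschitz. By (\ref{heat}) with $p=\infty$ and $p=2$, the right side of (\ref{Duh}) maps this set into itself and is a contraction, for some $\tau>0$ depending on the data only through $M$. This gives existence, uniqueness and the last assertion.

Restart (\ref{Duh}) at a positive time. The composition estimate and (\ref{heat}) show that a local in time bound in $H^s$ implies one in $H^{s+\frac12}$. By induction $U$ is locally bounded in every $H^k$ on $(0,T^*)$. The regularity in time follows from the equation.
\end{pf}

In particular $U(t,x)\to0$ as $|x|\to\infty$, locally uniformly in $t\in(0,T^*)$.

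\subsection{Control of $v$ and of $\frac1\rho$}
The next proposition shows that vacuum cannot form while the sound speed is bounded. Results of this type are proved in \cite{HMZ,HZ} for $N\le3$ by integral estimates. The maximum principle gives a short proof in all dimensions.

\begin{proposition}\label{cont}
Let $0<t_0<T^*$ and assume that $P'(\rho)\le K$ on $[t_0,T^*)\times\R^N$ for some $K>0$. Then $T^*=+\infty$.
\end{proposition}
\begin{pf}
Let $W(t)=W_0\exp(\lambda(t-t_0))$ with $\lambda=24NK/\mu$, and set
$$f_1=\frac{|v|^2}2+Kq,\qquad f_2=-q+\frac{|v|^2}{4W}.$$
Put $C_0=\sup f_1(t_0)+K\big(\sup(-q(t_0))+\frac14\big)$ and choose $W_0>\max(K,8C_0,2\|v(t_0)\|_{L^\infty}^2)$. We work on an interval $[t_0,t_1]$ on which $|v|^2\le W$.

By (\ref{Lqv}), Young's inequality and $|\dv v|\le\sqrt N|\n v|$,
$$\cL f_1=-P'v\cdot\n q-K\dv v-\mu|\n v|^2-\mu K|\n q|^2\le\frac{K|v|^2+NK^2}{4\mu}\le\frac{NKW}\mu.$$
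Since $W$ increases,
$$\cL f_2\le\dv v+\mu|\n q|^2-\frac{P'v\cdot\n q+\mu|\n v|^2}{2W}.$$
Where $\n f_2=0$ we have $|\n q|\le|\n v|/(2\sqrt W)$. At such points, using $K\le W$,
$$\cL f_2\le\Big(\sqrt N+\frac14\Big)|\n v|-\frac{\mu|\n v|^2}{4W}\le\frac{2NW}\mu.$$
Lemma \ref{MP} gives on $[t_0,t_1]$
\begin{equation}\label{f12}
f_1\le\sup f_1(t_0)+\frac W{24},\qquad Kf_2\le K\sup f_2(t_0)+\frac W{12}.
\end{equation}
Hence $\frac12|v|^2\le f_1+Kf_2\le C_0+\frac W8\le\frac W4$. By continuity, $|v|^2\le W$ and (\ref{f12}) hold on all of $[t_0,T^*)$. As $Kq\le f_1$ and $-q\le f_2$, the functions $\rho,\frac1\rho,v$ are bounded on bounded time intervals. We conclude by Proposition \ref{local}.
\end{pf}

For $P=a\rho$ the hypothesis always holds. Under (\ref{H}), $P'\le\gamma_+P/\rho$ is bounded on bounded sets, so an upper bound for $\rho$ suffices.

\section{Uniform energy estimates}\label{S5}
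In this section $P$ satisfies (\ref{H}), $C$ depends only on $N$ and $\gamma_+$, and $\iint$ is the integral over $(0,T^*)\times\R^N$.

\subsection{Energy estimates}
By (\ref{H}), $P/\rho^{\gamma_-}$ is nondecreasing and $P/\rho^{\gamma_+}$ is nonincreasing. So $\ve$ is an increasing bijection of $(0,\infty)$, and
\begin{equation}\label{Pe}
(\gamma_--1)\rho\ve\le P\le(\gamma_+-1)\rho\ve.
\end{equation}
We have $\frac{d\ve}{dq}=\frac P\rho$ and $\frac{d^2\ve}{dq^2}=P'-\frac P\rho$. From (\ref{L}) and (\ref{Lqv}) we get
\begin{equation}\label{Le}
\rho\cL e=-\dv(Pv)-\mu\cD,\qquad\cD=\rho|\n v|^2+\rho P'|\n q|^2.
\end{equation}
The Cauchy-Schwarz inequality gives $\rho|\n e|^2\le\big(|v|^2+\frac{P^2}{\rho^2P'}\big)\cD$, and $|\n\sqrt P|^2=\frac{\rho^2P'^2}{4P}|\n q|^2$. With (\ref{H}) and (\ref{Pe}) we obtain
\begin{equation}\label{pt}
|v|^2\le2e,\qquad P\le C\rho e,\qquad\rho|\n e|^2\le Ce\cD,\qquad|\n\sqrt P|^2\le C\cD.
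\end{equation}

The function $\Pi$ satisfies $\Pi''=P'/\rho>0$ and $\Pi(\br)=\Pi'(\br)=0$. Let $H=\frac12\rho|v|^2+\Pi(\rho)=\rho(e-\bar h)+\bar P$. By (\ref{L}) and (\ref{Le}),
$$\p_tH+\dv\big((H+P-\bar P)v\big)-\mu\D H=-\mu\cD.$$
Both $H$ and the flux vanish to second order at $U=0$, so we may integrate over $\R^N$. Since $U\in C([0,T^*);L^2)$, we find
\begin{equation}\label{en}
\int_{\R^N}H(t)\,dx+\mu\int_0^t\!\!\int_{\R^N}\cD\,dx\,ds=E_0.
\end{equation}

\subsection{Estimates on the level sets of $e$}
For $k\ge k_0$ we set
$$A(k)=\sup_{0<t<T^*}\int_{\R^N}\rho(e-k)_+\,dx+\mu\iint_{\{e>k\}}\cD.$$
This function is nonincreasing. Since $k_0\ge\bar h$ we have $\rho(e-k)_+\le H$, hence $A(k)\le2E_0$. Since $k_0>\ve(\br)$, the set $\{e(t)\ge k_0\}$ is bounded, locally uniformly in $t\in(0,T^*)$.

\begin{lemma}\label{Sob}
If $k\ge k_0$, $0<\delta\le1$ and $\ln(k'/k)\ge\delta$, then
$$\iint_{\{e\ge k'\}}P^{1+\frac2N}\le\frac C{\mu\delta^3}A(k)^{1+\frac2N}.$$
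\end{lemma}
\begin{pf}
Let $\xi(e)=\min\big(1,\delta^{-1}(\ln\frac ek)_+\big)$ and $w=\sqrt P\,\xi(e)$. Separating $e\le2k$ from $e\ge2k$, we see that $e\xi(e)\le2\delta^{-1}(e-k)_+$. Also $e|\xi'(e)|\le\delta^{-1}$. Thus (\ref{pt}) gives
$$w^2\le C\delta^{-1}\rho(e-k)_+,\qquad|\n w|^2\le C\delta^{-2}\cD\,1_{\{e>k\}}.$$
Integrate (\ref{GN}) in time, and note that $w=\sqrt P$ on $\{e\ge k'\}$ and $2+\frac2N\le3$.
\end{pf}

\begin{lemma}\label{Cac}
Let $k_0\le k'<k''$. Let $\zeta\in C^1(\R)$ be nondecreasing, with $\zeta=0$ on $(-\infty,k']$ and $\zeta=1$ on $[k'',\infty)$. Then
$$A(k'')\le\frac C\mu\iint\big(e\zeta'(e)\big)^2\frac{P^2}\rho.$$
\end{lemma}
\begin{pf}
Let $\Phi(e)=\int_0^e\zeta^2$. It is convex, and $\Phi(e)\ge(e-k'')_+$. By (\ref{L}), (\ref{Le}) and an integration by parts,
$$\frac d{dt}\int\rho\Phi(e)\,dx+\mu\int\zeta^2\cD\,dx\le2\int\zeta\zeta'P\,v\cdot\n e\,dx.$$
By (\ref{pt}) the last integrand satisfies
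$$2\zeta\zeta'P|v||\n e|\le C\zeta\,e\zeta'P\sqrt{\cD/\rho}\le\frac\mu2\zeta^2\cD+\frac C\mu(e\zeta')^2\frac{P^2}\rho.$$
As a function of $U$, the quantity $\rho\Phi(e)$ is locally Lipschitz, vanishes near $U=0$, and vanishes at $U_0(x)$ for almost every $x$. For small $t$ it is therefore bounded by a constant times $|U(t)-U_0||U(t)|$, and its integral tends to $0$ as $t\to0$. It remains to integrate in time.
\end{pf}

The factor $(e\zeta')^2$ is small when the cut-off is spread over many scales. We use it to compensate for the supercritical growth of $P$.

\subsection{Control of $\sup e$}
Let $g$ be positive, continuous and nondecreasing on $(0,\infty)$. Set
$$\tilde g=g\circ\ve^{-1},\qquad g_0=\tilde g(k_0)=g(R_0),\qquad G(k)=\int_{k_0}^k\frac{ds}{s\,\tilde g(s)}.$$

\begin{proposition}\label{DG}
Assume that (\ref{g}) holds for $\rho\ge\br/2$. There is $d\in(0,\infty)$, depending only on $N,\mu,P,\br,E_0,g_0$, such that if $G(\infty)>d$, then
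$$e\le G^{-1}(d)\quad\text{on }(0,T^*)\times\R^N.$$
If (\ref{g}) holds for all $\rho>0$, one can take $d=\max\big(g_0^{-1},C_*\mu^{-1}E_0^{1/N}\big)$, with $C_*$ depending only on $N$ and $\gamma_+$.
\end{proposition}
\begin{pf}
Let $g_0^{-1}\le d<G(\infty)$ and $\delta_j=2^{-j-2}$. Define levels $k_j<k_j'<k_{j+1}<G^{-1}(d)$ by
$$G(k_j)=d(1-2^{-j}),\qquad G(k_j')=G(k_j)+d\delta_j.$$
Then $G(k_{j+1})-G(k_j')=d\delta_j$. Since $\tilde g\ge g_0$ above $k_0$, we have $\ln(k_j'/k_j)\ge g_0d\delta_j\ge\delta_j$. Writing $A_j=A(k_j)$, Lemma \ref{Sob} gives
\begin{equation}\label{Ij}
I_j:=\iint_{\{e\ge k_j'\}}P^{1+\frac2N}\le C\mu^{-1}8^jA_j^{1+\frac2N}.
\end{equation}
Fix $\chi\in C^1(\R)$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. Apply Lemma \ref{Cac} with $\zeta=\chi\big((G-G(k_j'))/(d\delta_j)\big)$, extended by $0$ below $k_0$. Since $e\zeta'(e)\le2/(d\delta_j\tilde g(e))$,
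\begin{equation}\label{Aj}
A_{j+1}\le\frac{C4^j}{\mu d^2}\iint_{\{e\ge k_j'\}}\frac{P^2}{\rho\,\tilde g(e)^2}.
\end{equation}
As $\ve(\rho)\le e$, we have $g(\rho)\le\tilde g(e)$. So the integrand is at most $P^{1+\frac2N}$ wherever (\ref{g}) holds. It now suffices to prove that $A_j\to0$, because $A(G^{-1}(d))\le A_j$.

\medskip\noindent\emph{First case: (\ref{g}) holds for all $\rho>0$.} By (\ref{Ij}) and (\ref{Aj}),
$$A_{j+1}\le C(\mu d)^{-2}32^jA_j^{1+\frac2N},\qquad A_0\le2E_0.$$
Lemma \ref{iter} applies as soon as $\mu d\ge C_*E_0^{1/N}$.

\medskip\noindent\emph{Second case: (\ref{g}) holds for $\rho\ge\br/2$.} Here $C'$ may depend on $N,\mu,P,\br,E_0,g_0$, but not on $d$, $j$ or $T^*$. We must estimate the contribution to (\ref{Aj}) of $\Sigma=\{(t,x):\rho<\br/2\}$.

Let $\psi=\sqrt P-\sqrt{\bar P}$. Since $\Pi''(\br)>0$ and $\Pi(0+)=\bar P>0$, for every $R$ there is $C_R$ with
\begin{equation}\label{psi}
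\psi^2\le C_R\Pi(\rho)\qquad\text{for }0<\rho\le R.
\end{equation}
Apply (\ref{GN}) to the negative part of $\psi$, which is bounded below by a positive constant on $\Sigma$. By (\ref{pt}), (\ref{en}) and (\ref{psi}), the space-time measure of $\Sigma$ satisfies $|\Sigma|\le C'$.

On $\Sigma$ we have $P\le\bar P(\rho/\br)^{\gamma_-}$. Hence $P^2/\rho\le C'P^{1+\beta}$ with $\beta=\min(\frac2N,1-\frac1{\gamma_-})>0$. H\"older's inequality and (\ref{Ij}) give
$$\iint_{\Sigma\cap\{e\ge k_j'\}}\frac{P^2}{\rho\,\tilde g(e)^2}\le C'I_j^{\frac{1+\beta}{1+2/N}}\le C'8^jA_j^{1+\beta}.$$
Using also $A_j\le2E_0$, we arrive at $A_{j+1}\le C'd^{-2}32^jA_j^{1+\beta}$. Lemma \ref{iter} applies if $d$ is large enough in terms of $C'$, $\beta$ and $E_0$.
\end{pf}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S6}
\subsection{From a bound on $e$ to the conclusion}
\begin{lemma}\label{asym}
If $P$ satisfies (\ref{H}) and $e$ is bounded on $(0,T^*)\times\R^N$, then $T^*=+\infty$ and (\ref{unif}) holds.
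\end{lemma}
\begin{pf}
The functions $\rho$ and $v$ are bounded, so $T^*=+\infty$ by Proposition \ref{cont}. Moreover $U$ and $F(U)$ are bounded on $(0,\infty)\times\R^N$. Formula (\ref{Duh}) on $[t-1,t]$ and (\ref{heat}) bound $U(t)$ in $C^{1/2}$, uniformly for $t\ge1$. The same formula on $[t,t+\tau]$ then gives $\|U(t+\tau)-U(t)\|_{L^\infty}=O(\tau^{1/4})$ for $\tau\le1$. Thus $U$ is uniformly continuous on $[1,\infty)\times\R^N$, and so is $\psi$.

By (\ref{GN}), (\ref{pt}), (\ref{en}) and (\ref{psi}), we have $\psi\in L^{2+4/N}((0,\infty)\times\R^N)$. A uniformly continuous function in this space tends to $0$ uniformly as $t\to\infty$. Hence $\|\rho(t)-\br\|_{L^\infty}\to0$, and $\rho\ge\br/2$ for $t\ge T_1$, for some $T_1\ge1$. On $[0,T_1]$ the density is bounded below because the solution is strong.

On $[T_1,\infty)\times\R^N$ the velocity $v$ is uniformly continuous. It belongs to $L^{2+4/N}$ by (\ref{GN}) and (\ref{en}). Therefore $\|v(t)\|_{L^\infty}\to0$.
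\end{pf}

\subsection{Proof of Theorem \ref{T2}}
By (\ref{Pe}), $\rho\ve'/\ve=P/(\rho\ve)\ge\gamma_--1$. Hence
$$G(\infty)=\int_{R_0}^\infty\frac{\ve'(\rho)}{\ve(\rho)g(\rho)}\,d\rho\ge(\gamma_--1)\int_{R_0}^\infty\frac{d\rho}{\rho g(\rho)}=+\infty.$$
Proposition \ref{DG} bounds $e$, and Lemma \ref{asym} concludes.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T1}}
The case $\gamma=1$ is Proposition \ref{cont} with $K=a$. If $1<\gamma\le\gamma_c$, then $P^{1-2/N}/\rho$ is nonincreasing, and Theorem \ref{T2} applies with a constant $g$.

In case (ii), take $\gamma_-=\gamma$, $\gamma_+=\gamma_c+1$ and $g(\rho)=(a\rho^{\gamma-\gamma_c})^{1/(2\gamma_c)}$. Then (\ref{g}) is an equality for all $\rho>0$. As $\ve$ is proportional to $\rho^{\gamma-1}$,
$$G(\infty)=\frac{2\gamma_c(\gamma-1)}{(\gamma-\gamma_c)g_0}>\frac1{g_0}.$$
Since $g_0^N=(aR_0^{\gamma-\gamma_c})^{(N-2)/2}$, condition (\ref{super}) with $c_N=\big(2\gamma_c(\gamma_c-1)/C_*\big)^N$ gives $G(\infty)>C_*\mu^{-1}E_0^{1/N}$. We conclude by Proposition \ref{DG} and Lemma \ref{asym}.\hfill$\blacksquare$

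\section{Proof of Theorem \ref{T3}}\label{S7}
By Theorem \ref{T1} we may assume $\gamma_c<\gamma<\gamma_{\rm rad}$. Replacing $(\rho,v)(t,x)$ by $(\rho,v)(\mu t,\mu x)$, we may also assume $\mu=1$. By uniqueness the solution is invariant under the orthogonal group, so $\rho=\rho(t,r)$ and $v=V(t,r)\frac xr$ with $r=|x|$. We suppose that $T^*<+\infty$, fix $t_0\in(0,T^*)$, and show that $\rho$ is bounded on $[t_0,T^*)\times\R^N$. This will contradict Proposition \ref{cont}.

Set
$$n=N-1,\qquad\theta=\frac{\gamma-1}2,\qquad\ell=\frac1\theta,\qquad\nu=N-2-\ell,\qquad c=\sqrt{P'(\rho)}=\sqrt{a\gamma}\,\rho^\theta.$$
The inequality $\gamma>\gamma_c$ means $\nu>0$. The inequality $\gamma<\gamma_{\rm rad}$ means $n<(1+\sqrt\ell)^2$, that is $\nu<2\sqrt\ell$. Using $N\ge3$, we record
\begin{equation}\label{par}
\nu>0,\qquad\Lambda:=4\ell-\nu^2>0,\qquad\ell\ge1-\nu,\qquad\ell>(\sqrt2-1)^2>\tfrac16.
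\end{equation}

\subsection{Riemann invariants}
On radial functions $\cL=\p_t+(V-2q_r)\p_r-\p_r^2-\frac nr\p_r$. Equations (\ref{Lqv}) give
\begin{equation}\label{rad}
\begin{gathered}
\cL q=-V_r-\frac{nV}r-q_r^2,\qquad\cL V=-c^2q_r-\frac{nV}{r^2},\\
\cL(\ell c)=-c\dv v-(1+\theta)c|\n q|^2.
\end{gathered}
\end{equation}
The Riemann invariants $w_\pm=\ell c\pm V$ satisfy $\p_rw_\pm=cq_r\pm V_r$. Therefore
\begin{equation}\label{Riem}
\cL w_\pm=\mp c\,\p_rw_\pm-\frac{nV}r\Big(c\pm\frac1r\Big)-(1+\theta)cq_r^2.
\end{equation}
The only term that can increase $\max(w_+,w_-)$ is the geometric source for $w_-$, in the region where $V<0$ and $rc>1$. To control this region we put $y=w_-$ and introduce
\begin{equation}\label{f0}
f_0=ry+\alpha(q+\ell\ln r),\qquad\alpha=\begin{cases}2&\text{if }\nu\le\frac12,\\[1mm]\frac74&\text{if }\nu>\frac12.\end{cases}
\end{equation}
We write $\omega=2-\alpha$ and use the scale-invariant quantities
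$$X=-rV,\qquad Y=rc,\qquad s=rq_r,\qquad\sigma=s+\ell.$$

\begin{lemma}\label{ident}
For $r>0$ we have $r^2\cL f_0=(Y-\omega)\,r\p_rf_0-Q$, where
\begin{equation}\label{Q}
\begin{aligned}
Q={}&\big((1+\theta)Y+\alpha\big)\sigma^2+\big(2X+2(\alpha-1)Y-\alpha\omega\big)\sigma\\
&+X^2-\nu XY+\ell Y^2+\omega\nu X+\ell\nu(Y+\alpha).
\end{aligned}
\end{equation}
\end{lemma}
\begin{pf}
From (\ref{rad}), (\ref{Riem}) and $V_r=cq_r-y_r$ we obtain
\begin{equation}\label{four}
\begin{aligned}
r^3\cL y&=Yr^2y_r+nX(Y-1)-(1+\theta)Ys^2,&\qquad r\cL r&=-(X+2s+n),\\
r^2\cL q&=r^2y_r-Ys+nX-s^2,&r^2\cL\ln r&=-(X+2s+n-1).
\end{aligned}
\end{equation}
Moreover $\cL(ry)=r\cL y+y\cL r-2y_r$, $ry=X+\ell Y$ and $r^2y_r=r\p_rf_0-(X+\ell Y+\alpha\sigma)$. Adding the terms gives the identity with
$$\begin{aligned}
Q={}&(Y-\omega)(X+\ell Y+\alpha\sigma)-nX(Y-1)+(1+\theta)Ys^2+(X+\ell Y)(X+2s+n)\\
&+\alpha(Ys-nX+s^2)+\alpha\ell(X+2s+n-1).
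\end{aligned}$$
Substituting $s=\sigma-\ell$, $n=1+\ell+\nu$ and $\theta\ell=1$ gives (\ref{Q}).
\end{pf}

\subsection{An algebraic inequality}
\begin{lemma}\label{coer}
There is $\delta>0$, depending only on $N$ and $\gamma$, such that
$$Q\ge\delta(1+\sigma^2+X^2+Y^2)\qquad\text{for all }\sigma,X\in\R,\ Y\ge0.$$
\end{lemma}
\begin{pf}
Completing the square in $X$, then in $\sigma$, we get
\begin{equation}\label{sq}
Q=\Big(X+\sigma-\frac\nu2(Y-\omega)\Big)^2+p_2\Big(\sigma+\frac{p_1}{2p_2}\Big)^2+\frac{\mathcal P}{4p_2},\qquad\mathcal P=p_0p_2-p_1^2,
\end{equation}
where
$$\begin{gathered}
p_2=(1+\theta)Y+\alpha-1,\qquad p_1=(2\alpha-2+\nu)Y-\omega(\alpha+\nu),\\
p_0=\Lambda Y^2+(4\ell\nu+2\omega\nu^2)Y+4\alpha\ell\nu-\omega^2\nu^2.
\end{gathered}$$
We claim that $\mathcal P$ is bounded below by a positive multiple of $1+Y^3$ on $[0,\infty)$. Granting this, the last term of (\ref{sq}) controls $1+Y^2$. The second term then controls $\sigma^2$, because $p_2\ge\frac34$ and $p_1/p_2$ is bounded. Finally the first term controls $X^2$. It remains to prove the claim.

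\medskip\noindent\emph{Case $\nu\le\frac12$.} Here $\alpha=2$, $\omega=0$ and
$$\mathcal P=(1+\theta)\Lambda Y^3+\big(4\ell(1+\nu)-4-2\nu^2\big)Y^2+4\nu(2+3\ell)Y+8\ell\nu.$$
Since $\ell\ge1-\nu\ge\frac12$, we have $\Lambda\ge\frac74$, and the coefficient of $Y^2$ is at least $-6\nu^2$. Now $6\nu^2Y^2\le Y^3+9\nu^4Y\le Y^3+8\nu Y$. So $\mathcal P\ge\frac34Y^3+8\ell\nu$.

\medskip\noindent\emph{Case $\nu>\frac12$.} Here $\alpha=\frac74$, $\omega=\frac14$, and we show that the four coefficients of $\mathcal P=\sum c_iY^i$ are positive. By (\ref{par}), $\nu^2<4\ell<24\ell^2$, so $\nu<5\ell$. All coefficients of $p_0$ and $p_2$ are thus positive, and so is the coefficient of $Y$ in $-p_1^2$. This gives $c_3>0$ and $c_1>0$.

Using $\nu<5\ell$, $1<6\ell$ and $1<2\nu$, we find
$$256c_0=1344\ell\nu-28\nu^2-56\nu-49>(1344-140-336-588)\ell\nu>0.$$
Finally, since $\frac{\nu^2}{2\ell}+2\ell\ge2\nu$,
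$$c_2=3\ell+4\ell\nu+\nu-\frac94-\frac54\nu^2+\frac{\nu^2}{2\ell}\ge\ell(1+4\nu)+3\nu-\frac94-\frac54\nu^2.$$
For $\frac12<\nu\le\frac56$ we use $\ell\ge1-\nu$ and get $c_2\ge-\frac54+6\nu-\frac{21}4\nu^2$. This concave function equals $\frac7{16}$ at $\nu=\frac12$ and $\frac5{48}$ at $\nu=\frac56$, so it is positive. For $\nu\ge\frac56$ we use $\ell>\frac{\nu^2}4$ and get $c_2>\nu^3-\nu^2+3\nu-\frac94$. This increasing function equals $\frac{29}{216}$ at $\nu=\frac56$.
\end{pf}

\subsection{Control of the incoming invariant}
\begin{proposition}\label{inflow}
There is $M_1<\infty$ such that $w_-\le M_1$ at every point of $[t_0,T^*)\times\R^N$ where $rc\ge1$.
\end{proposition}
\begin{pf}
Fix $B>\ell\sqrt{P'(\br)}$, let $0<\eta<\alpha\ell$, and set
$$f=f_0-Br-\eta\ln r=r(y-B)+\alpha q+(\alpha\ell-\eta)\ln r.$$
Then $f\to-\infty$ as $r\to0$ and as $r\to\infty$, uniformly on compact subintervals of $(0,T^*)$. Where $\p_rf=0$ we have $r\p_rf_0=Br+\eta$. At such a point Lemma \ref{ident} and (\ref{four}) give
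$$r^2\cL f=-Q+(Br+\eta)(Y-\omega+X+2s+n)-\eta.$$
By Lemma \ref{coer} and Young's inequality, there is $C_1=C_1(N,\gamma)$ such that
$$r^2\cL f\le-\frac\delta2+C_1(B^2r^2+\eta^2).$$
Choose $\eta$ so small that $C_1\eta^2\le\frac\delta2$. Then $\cL f\le C_1B^2$ wherever $\p_rf=0$. Since $T^*<+\infty$, Lemma \ref{MP} shows that $f$ is bounded above on $[t_0,T^*)\times(\R^N\setminus\{0\})$.

If $Y\ge1$, then $q+\ell\ln r=\ell\ln Y-\frac\ell2\ln(a\gamma)\ge-\frac\ell2\ln(a\gamma)$. At such points we deduce, for some constant $C_2$,
$$y\le B+\frac{C_2+\eta\ln r}r.$$
As $\eta>0$, the right side is bounded above on $(0,\infty)$.
\end{pf}

\subsection{Control of the density}
Let $w=\ell c+|v|$ and $M=\max(M_1,\sup w(t_0))$. We claim that $w\le M$ on $[t_0,T^*)\times\R^N$.

Suppose not. Then for some $T<T^*$ and some $\tau>0$, the function $w-\tau(t-t_0)$ exceeds $M$ somewhere on $[t_0,T]\times\R^N$. At spatial infinity $w$ tends to $\ell\sqrt{P'(\br)}\le M$. So the maximum is attained at a point $(t_1,x_1)$ with $t_1>t_0$ and $w(t_1,x_1)>M$. If $\phi\le w$ is smooth near this point and equals $w$ there, then
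\begin{equation}\label{touch}
\n\phi=0,\qquad\cL\phi\ge\tau>0\qquad\text{at }(t_1,x_1).
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $x_1\ne0$ and $V\ge0$, take $\phi=w_+$. Then (\ref{Riem}) gives $\cL\phi\le0$.
\item If $x_1\ne0$ and $V<0$, take $\phi=w_-$. Since $w_->M_1$, Proposition \ref{inflow} gives $rc<1$. Then (\ref{Riem}) gives $\cL\phi\le0$.
\item If $x_1=0$, take $\phi=\ell c$. Near the origin $w(t_1,x)=w(t_1,0)+|V_r(t_1,0)|\,r+O(r^2)$, so maximality forces $V_r(t_1,0)=0$. Hence $\dv v(t_1,0)=0$, and the last identity in (\ref{rad}) gives $\cL\phi\le0$.
\end{itemize}
Each case contradicts (\ref{touch}). Thus $\ell c\le M$, so $P'(\rho)$ is bounded on $[t_0,T^*)\times\R^N$. Proposition \ref{cont} gives $T^*=+\infty$, contrary to our assumption. Theorem \ref{T3} is proved.\hfill$\blacksquare$

\section{Appendix}
We recall why (\ref{K}) and (\ref{E}) are equivalent for smooth positive densities. Since $\rho v=\rho u+\mu\n\rho$, the two mass equations coincide, and $\p_t(\rho v)=\p_t(\rho u)-\mu\n\dv(\rho u)$. Hence
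$$\begin{aligned}
\p_t(\rho v)+\dv(\rho v\otimes v)-\mu\D(\rho v)={}&\p_t(\rho u)+\dv(\rho u\otimes u)\\
&+\mu\big[\dv(u\otimes\n\rho+\n\rho\otimes u)-\n\dv(\rho u)-\D(\rho u)\big]\\
&-\mu^2\Big[\n\D\rho-\dv\frac{\n\rho\otimes\n\rho}\rho\Big].
\end{aligned}$$
The first bracket equals $-2\dv(\rho Du)$, because $\n\dv(\rho u)+\D(\rho u)=2\dv D(\rho u)$. The second equals $\dv(\rho\n\n\ln\rho)$. So the two momentum equations coincide as well.

\end{document}
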